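\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,booktabs,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{problem}{Problem}
\renewcommand{\paragraph}{\subsubsection*}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\el}{el}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ar}{ar}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Cl}{Cl}
\newcommand{\F}{\mathbf F}
\newcommand{\ff}{\mathrm F}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\ACK}{\textsf{ACKERMANN}}

\begin{document}
\title[Bisimulation of Grammars of Arity $m$]{Bisimulation Equivalence of First-Order Grammars of Arity $m$ is $\F_m$-Complete}
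\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bisimilarity of first-order grammars, or equivalently weak bisimilarity of pushdown processes with deterministic silent steps, is \ACK-complete. We determine how its complexity depends on the arity $m$ of the grammar, that is, on the number of control states. The problem is $\F_m$-complete for every fixed $m\ge3$, and elementary for $m\le2$.
\end{abstract}
\maketitle

\section{Introduction}

Two systems are \emph{bisimilar} when each can match the moves of the other indefinitely. This is a standard way of expressing that a change of implementation, such as a change of data representation, preserves behaviour. For a small example, let $P$ be a pairing constructor and consider two servers
\begin{align*}
A(x_1,x_2,x_3)&\step{l}P(x_1,x_2), & B(x_1,x_2,x_3)&\step{l}x_1,\\
A(x_1,x_2,x_3)&\step{r}x_3, & B(x_1,x_2,x_3)&\step{r}P(x_2,x_3).
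\end{align*}
Each stores two pairs, one packed and one unpacked, and
\begin{equation}\label{eq-toy}
A(u,v,P(u',v'))\sim B(P(u,v),u',v').
\end{equation}

Rules of this kind form a \emph{first-order grammar}. Grammars of arity $m$ correspond to pushdown systems with $m$ control states and deterministic silent steps. S\'enizergues~\cite{Sen} proved that their bisimilarity is decidable, and Jan\v{c}ar~\cite{J14,J18} gave proofs in terms of grammars.

\paragraph{Computational Complexity}
The problem is \ACK-hard~\cite{Jhard}, and Jan\v{c}ar and Schmitz~\cite{JS} proved the matching upper bound. Their main theorem also gives membership in the fast-growing class $\F_{n+4}$ when the constant $n=m^{d_0}$ is fixed, where $d_0$ bounds the time a nonterminal needs to reach its arguments. Fixing $m\ge2$ does not bound $n$. For real-time pushdown systems, which have no silent steps, they replace $n$ by $m$, and they point out that silent steps invalidate this argument. To our knowledge, no primitive-recursive bound was known for any fixed arity $m\ge2$.

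On the other side, Zhang, Yin, Long and Xu~\cite{ZYLX} strengthened the non-elementary lower bound of~\cite{BGKM}. They showed that real-time systems are already \ACK-hard, and $\F_{m-1}$-hard with $m\ge4$ states.

\paragraph{Contributions}
We prove that bisimilarity for grammars of arity $m$ is $\F_m$-complete for every $m\ge3$, and elementary for $m\le2$ (Theorems~\ref{th-upper} and~\ref{th-lower}). The same holds for pushdown systems with $m$ states and deterministic silent steps (Corollary~\ref{cor-pds}); see Table~\ref{tab}.

\begin{table}[ht]
\caption{Bisimilarity of first-order grammars of fixed arity $m$.}\label{tab}
\centering
\begin{tabular}{lccc}
\toprule
Arity & Earlier lower bound & Earlier upper bound & This paper\\
\midrule
$m=2$ & \textsf{EXPTIME}~\cite{Kie} & \ACK~\cite{JS} & elementary\\
$m=3$ & \textsf{EXPTIME}~\cite{Kie} & \ACK~\cite{JS} & \textsf{TOWER}-complete\\
$m\ge4$ & $\F_{m-1}$~\cite{ZYLX} & \ACK~\cite{JS} & $\F_m$-complete\\
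\bottomrule
\end{tabular}
\end{table}

The algorithm of~\cite{JS} spends one level of the hierarchy on each variable in its basis of pairs. Equation~\eqref{eq-toy} shows the difficulty: a pair can have more independent variables than the arity. The remedy there is to treat $P(u,v)$ as a single variable. In general such blocks exist only up to bisimilarity. Section~\ref{sec-split} shows that they can always be factored out, within one extension of the grammar that has the same arity and elementary size. Section~\ref{sec-base} deduces that pairs with $m$ variables suffice. Section~\ref{sec-upper} then reaches $\F_m$ by bounding the sizes of equations instead of equivalence levels. Section~\ref{sec-lower} proves hardness.

Several ingredients come from earlier work. Balancing and the elimination of variables by recursive equations are from~\cite{Sen,J14,J18}. The hierarchy of size bounds indexed by the number of variables follows~\cite{J18,JS}. Lemma~\ref{lem-far} uses thresholds in the manner of Rackoff~\cite{Rac}, and our algorithm computes a self-bisimulation in the spirit of Caucal~\cite{Cau}.

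\section{First-Order Grammars}\label{sec-fog}

\subsection{Regular Terms}
Terms are built from ranked nonterminals and variables. They may be infinite, but have finitely many distinct subterms. We write $\size(E)$ for the number of these subterms, $\var(E)$ for the set of variables, and likewise for pairs. Put $X_k=\{x_1,\dots,x_k\}$, and abbreviate $A(x_1,\dots,x_{\ar(A)})$ to $A(\bar x)$. The \emph{arguments} of a term are its root successors, identified by position.

Substitutions act on the right. For $H\ne x$, the term $\mu x.H$ is obtained from the graph of $H$ by redirecting the arcs into $x$ to the root. It does not contain $x$, is no larger than $H$, and equals $H[x/\mu x.H]$.

\subsection{Grammars}
A \emph{grammar} $\G$ is a finite set of rules $A(\bar x)\step aE$, where $E$ is a finite term over $\bar x$. Such a rule induces the transitions $A(\bar x)\rho\step aE\rho$. The grammar has \emph{arity $m$} if all its nonterminals have arity at most $m$.

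An argument position $i$ of $A$ is \emph{dead} if $A(\bar x)$ cannot reach $x_i$. Deleting the dead positions from all rules and terms does not change behaviour, and leaves a \emph{reduced} grammar, which has none (cf.~\cite{J18}). We assume that $\G$ is reduced. Every term can then reach each of its variables.

\paragraph{Grammatical Constants}
Fix $m\ge2$. Let $h\ge2$ bound both the number of rules of each nonterminal and the number of non-variable subterms of each right-hand side. All grammars derived from $\G$ will have the same actions and obey the same bound. A transition introduces no variable, and increases size and height by at most $h$. The \emph{weight} $\wt(A)$ is the size of the least set of nonterminals that contains $A$ and everything occurring in the rules of its members. Elementary functions below may depend on $m$, and take $h$ as an implicit argument.

\begin{fact}\label{fact-short}
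There is a monotone elementary function $\lambda$ such that, in a grammar of arity $2m$ with $N$ nonterminals, a term $E$ that can reach a given variable, or a term with a given root, can do so within $\lambda(N)\size(E)$ steps.
\end{fact}
\begin{proof}
A shortest path from $A(\bar x)$ to $x_i$ is one step followed by at most $h$ shorter paths of the same kind. Its length is therefore at most $(h+1)^{2mN}$. To reach a variable, descend a simple branch of $E$. To reach a root, do the same, and then at most $N$ times apply a rule and descend a branch of its right-hand side.
\end{proof}

\section{Bisimulation Equivalence}\label{sec-bisim}

\subsection{Equivalence Levels}
As in~\cite{JS}, each variable has a loop with a private action. We do not use these loops in paths of terms. For a relation $R$, let $\Exp(R)$ consist of the pairs in which every transition of either term is matched by an equally labelled transition of the other, with the resulting pair in $R$. Put
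\[R^0=R,\qquad R^{j+1}=R^j\cap\Exp(R^j).\]
Superscripts on relations always have this meaning. Starting from the full relation gives the approximants $\sim_j$, and their intersection is bisimilarity $\sim$. The \emph{level} of a pair is $\el(E,F)=\sup\{j\mid E\sim_jF\}\le\omega$.

\begin{problem}[Bisimulation in arity $m$]
Given a grammar of arity $m$ and two terms $E,F$, is $E\sim F$?
\end{problem}

We may assume that the input terms are ground, by replacing their variables with constants that have private loops.

\subsection{Closed Relations}
Consider three rules for an equivalence $\approx$.
\begin{enumerate}
\item[(C1)] If $x\rho\approx x\rho'$ for all $x\in\var(E)$, then $E\rho\approx E\rho'$.
\item[(C2)] If $x\rho\approx H\rho$ and $H\ne x$, then $x\rho\approx(\mu x.H)\rho$.
\item[(C3)] If $E\approx F$, then $E\rho\approx F\rho$.
\end{enumerate}
An instance has \emph{size $s$} if $E,F,H$ and the images of the variables involved have size at most $s$. An equivalence is \emph{$s$-closed} if it satisfies all instances of (C1) and (C2) of size $s$.

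\begin{lemma}\label{lem-closed}
If $\approx$ is $(s+h)^2$-closed, then $\approx^1$ is $s$-closed. The same implication holds for \textup{(C3)}.
\end{lemma}
\begin{proof}
Clearly $\approx^1$ is an equivalence. The cases where $E$, $F$ or $H$ is a variable are immediate. Otherwise, for (C1), match $E\rho\to E'\rho$ with $E\rho'\to E'\rho'$. This needs only $x\rho\approx x\rho'$, for images of size up to $(s+h)^2$. For (C2), we have $x\rho\approx(\mu x.H)\rho$, so the same observation gives $H\rho\approx^1H[x/\mu x.H]\rho=(\mu x.H)\rho$. For (C3), instantiate the matching transitions.
\end{proof}

In particular, $\sim_j$ and $\sim$ satisfy all three rules. Rules (C1) and (C2) also let us \emph{solve} a system $x\rho\approx H_x\rho$ $(x\in I)$ in which no cycle consists of equations between variables. Eliminating the variables of $I$ one at a time gives a substitution $\xi$ such that, for every $E$,
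\[E\rho\approx E\xi\rho,\qquad \var(E\xi)\cap I=\emptyset,\qquad \size(E\xi)\le\size(E)+\sum_{x\in I}\size(H_x).\]

\subsection{Classes}
A \emph{class} is a bisimilarity class of terms. Classes inherit transitions, with out-degree at most $h$, and a \emph{class path} can be lifted to any representative of its first class. An \emph{assignment} $c$ maps variables to classes, and gives each term $E$ a class $E(c)$. When $c$ is fixed, we call $E(c)$ the class of $E$, and say accordingly that a path \emph{meets} or \emph{avoids} a set $U$ of classes, endpoints included.

An \emph{escape} from $U$ is a path or class path that starts in $U$ and avoids $U$ afterwards. Let $\D_r(U)$ be the set of classes within $r$ steps of $U$, so that $|\D_r(U)|\le|U|(h+1)^r$. Here and below, ``within $r$ steps of'' means reachable from it in at most $r$ steps.

\section{Splitting Terms}\label{sec-split}

Suppose that all short paths from a term to certain variables meet a set of $q$ classes. We show that those variables can be replaced by $q$ new ones. The new term will be a truncation of the old one, and the main task is to recognise the places of truncation with bounded information.

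\subsection{Annotations}
Consider a path $T_0\to T_1\to\cdots$. A time $t$ is \emph{open at} $\tau\ge t$ if $T_t=B(\bar x)\gamma$ and the steps from $t$ to $\tau$ are an instance of a path $B(\bar x)\to^*G$. In that case the $i$th argument of $T_t$ is \emph{needed at} $\tau$ if $x_i$ occurs in $G$. It \emph{feeds} the $j$th argument of $T_\tau$ if $x_i$ occurs in the $j$th argument of $G$.

Choose a finite set $\Lambda_B$ of classes for each nonterminal $B$. An \emph{annotated nonterminal} $(B,\alpha)$ labels each argument by an element of $\Lambda_B$ or by $\top$, meaning unknown. Given a labelling of the variables of a term, annotate each node, say with symbol $C$, as follows. An argument is labelled by its class if it contains no variable labelled $\top$ and this class is in $\Lambda_C$. Otherwise it is labelled $\top$. The rules of $(B,\alpha)$ are those of $B$, with right-hand sides annotated under $\alpha$.

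The paths of a term and of its annotation correspond step by step. Induction on their length gives two properties.
\begin{enumerate}
\item[(A1)] Labels other than $\top$ are the correct classes. On a path from $(B,\alpha)(\bar x)$, this holds under every assignment that agrees with the labels of $\alpha$ other than $\top$. An argument fed by one labelled $\top$ is labelled $\top$.
\item[(A2)] On a path from a term annotated under an assignment, each argument labelled $\top$ is fed by an argument, possibly itself, whose class lies outside $\Lambda_C$, where $C$ is the root at that time.
\end{enumerate}
An annotated term is \emph{known} if its root has no label $\top$. Its root then determines its class.

\subsection{Distant Arguments}
In this subsection, fix a reduced grammar of arity $m$, a nonterminal $C$ of weight at most $N$, an assignment $c$, and a set $U$ of at most $2m$ classes. Write $\D_r=\D_r(U)$. The basic observation is that a small term cannot lie in $U$ if one of its variables has a class far from $U$.

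\begin{lemma}\label{lem-far}
There is an elementary bound $R=R(N,p)$ with the following property. Let $C(\bar x)=T_0\to\cdots\to T_\ell$ be a path to a variable, whose suffix from time $\tau_0<\ell$ is an escape of length at most $p$. Suppose that an argument of $T_0$ is needed at $\tau_0$ and has its class outside $\D_R$. Then a class path of length at most $R$ avoiding $U$ leads from $C(c)$ to $T_\tau(c)$ for some $\tau>\tau_0$.
\end{lemma}
\begin{proof}
We use thresholds $R=R_1\ge\cdots\ge R_{m+1}=p+(m+1)\lambda(N)$, chosen below. From time $\tau_0$ on, all terms and their arguments have classes in $\D_{R_{m+1}}$.

Put $t_1=0$ and let $a_1$ be the given argument. In round $k$ we have an argument $a_k$ of $T_{t_k}$, needed at $\tau_{k-1}$, with class outside $\D_{R_k}$. Thus $t_k<\tau_0$. The path eventually reaches an argument of $T_{t_k}$. It does so no earlier than $\tau_{k-1}$, so that argument is not $a_k$. Hence there is a first time $\tau_k>\tau_{k-1}$ at which $t_k$ is open but $a_k$ is not needed. Let $t_{k+1}$ be the first time strictly between $t_k$ and $\tau_k$ having an argument $a_{k+1}$ that is needed at $\tau_k$ and has its class outside $\D_{R_{k+1}}$. If there is none, stop.

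There are at most $m$ rounds. Indeed, $t_1<\cdots<t_k<\tau_0<\cdots<\tau_k$, and the sets of arguments of $T_{t_k}$ needed at $\tau_0,\dots,\tau_k$ decrease strictly: some argument fed by $a_i$ is needed at $\tau_{i-1}$, and none is needed at $\tau_i$.

We now shorten the path round by round. At the start of round $k$, the new path has reached a term with the root of $T_{t_k}$, in which the arguments needed at $\tau_{k-1}$ have their original classes. Let $t'=t_{k+1}$, or $t'=\tau_k-1$ in the last round. Annotate the original segment from $t_k$ to $t'$, treating the arguments of $T_{t_k}$ as variables. For all nonterminals, use the set $\Lambda$ consisting of $\D_{R_{k+1}}$ and the classes of the arguments of $T_{t_k}$ and $T_{t'}$. Assign classes outside $\Lambda$ to the initial arguments not needed at $\tau_{k-1}$. Also add a bit to each label, recording whether the argument contains $a_k$.

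By (A2) and the choice of $t'$, the arguments of $T_{t'}$ needed at $\tau_k$ are labelled by their original classes. By Fact~\ref{fact-short}, the same annotated root can be reached in a number of steps elementary in $N$ and $R_{k+1}$. Append this short path. By (A1), it gives those arguments the right classes. Its last term contains $a_k$, so all its terms do. If $R_k$ is a large enough elementary function of $N$ and $R_{k+1}$, each of these terms reaches $a_k$ within $R_k$ steps, and so lies outside $U$.

After the last round, one more step reaches the class of $T_{\tau_k}$. We may take $R_1$ larger than the total length.
\end{proof}

The next lemma removes the dependence on the length of the escape. Its bound depends on $C$ only through the weight, which will let us close the grammar under truncation.

\begin{lemma}\label{lem-local}
There is a monotone elementary bound $r=r(N)$ such that the following holds for every $n$. Let $C(\bar x)\to^*T$ be a path of length at most $n$ to a non-variable term, meeting $U$ only at its end. Let $T(c)\to v_1\to\cdots\to v_\ell$ be an escape, with $1\le\ell\le n$. Suppose that
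\begin{enumerate}
\item[(a)] no non-variable term within $2n+r$ steps of $C(\bar x)$ has class $v_\ell$, and
\item[(b)] every class path of length at most $r$ from $C(c)$ to some $v_i$ meets $U$.
\end{enumerate}
Then all variables of $T$ have classes in $\D_r$.
\end{lemma}
\begin{proof}
By removing loops, assume that the $v_i$ are distinct. Let $Y_p$ consist of those $v_i$ that are classes of variables of $C(\bar x)$, but not of non-variable terms within $p$ steps of $C(\bar x)$. Let $V_p$ consist of the members of $U$ having an escape to $Y_p$ of length at most $p$. As $p$ grows, $Y_p$ shrinks at most $m$ times, and between these changes $V_p$ grows at most $2m$ times. So for any prescribed elementary gap between $p$ and $p'$, there are elementarily bounded $p<p'$ with
\[Y:=Y_p=Y_{p'},\qquad V:=V_p=V_{p'}.\]
We choose the gap so that $p'$ exceeds $R=R(N,p)$ and the lengths elementary in $N,p$ that arise below, and let $r$ bound $p'$.

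Annotate with $\D_R$ for every nonterminal. Call a path \emph{clean} if it contains no known term with class in $V$.

\emph{Claim.} Let $E$ be within $p$ steps of $C(\bar x)$, and annotate it under $c$. If $E$ has a clean path to a variable $x$ with $c(x)\notin U$, then $E(c)$ has a class path to $c(x)$ or to $Y$ that avoids $V$ and has length elementary in $N,p$.

To see this, delete the rules of the known nonterminals with class in $V$, and use Fact~\ref{fact-short} to make the clean path short. If it avoids $V$, we are done. Otherwise its first term $T'$ in $V$ is not a variable and is not known. By (A2), at some time $t$ there is an argument with class outside $\D_R$ that feeds an argument of $T'$. From $T'$, lift an escape to $Y$ of length at most $p$. Since $Y=Y_{p'}$, the lifted path reaches a variable by its end. It therefore reaches an argument of the term at time $t$. Apply Lemma~\ref{lem-far} from time $t$ to obtain a short class path that avoids $U$ and joins the escape. Together with the prefix before $t$ and the rest of the escape, this proves the claim.

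Suppose now that a variable of $T$ has its class outside $\D_R$. Then $T$ is not known, by (A1). Follow the given path to $T$, and lift $v_1,v_2,\dots$ until a variable is reached, as it must be by (a). This path is clean. If the class of that variable is not in $Y$, it is the class of a non-variable term within $p$ steps of $C(\bar x)$. Resume the lifting from that term. By (a) we again get a clean path to a variable, further along the escape. After at most $m$ such paths we reach $Y$.

Applying the claim to these paths in turn gives a class path of length at most $p'$ from $C(c)$ to $Y$ that avoids $V$. By (b) it meets $U$. Its last class in $U$ belongs to $V_{p'}=V$, a contradiction.
\end{proof}

\subsection{Tame Grammars}
Let $f_m$ be the number of nonterminals of $\G$, and put
\[f_{k-1}=f_k\cdot\bigl(2m(h+1)^{r(f_k)}+2\bigr)^m\qquad(1\le k\le m).\]
A reduced grammar of arity $m$, with the actions of $\G$ and the bound $h$, is \emph{tame} if $\wt(B)\le f_{\ar(B)}$ for all its nonterminals $B$. Let $\G^*$ be the disjoint union of all tame grammars with at most $f_0$ nonterminals, up to renaming. It contains $\G$ and is computable in elementary time. Every nonterminal of every tame grammar has a copy in $\G^*$.

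Until the end of Section~\ref{sec-upper}, all terms and classes are those of $\G^*$. Let $N^*$ bound the number of annotated nonterminals of $\G^*$ when each $\Lambda_B$ has at most $2m(h+1)^{r(f_0)}$ elements. Fix an elementary constant
\[b\ge\max\{10m,\ h,\ |\G^*|,\ r(f_0),\ \lambda(N^*)\}.\]

An assignment $c$ is \emph{$s$-free} on a set $X$ of variables if $c(x)=H(c)$ implies $H=x$, whenever $x\in X$ and $H$ is a term over $X$ of size at most $s$.

\begin{lemma}[Splitting]\label{lem-split}
Let $n\ge b$ and $Z\subseteq X\subseteq X_m$, and let $c$ be $n^6$-free on $X$. Let $H_1,\dots,H_q$, with $q\le m$, be terms over $X$ of size at most $n$. Let $\kappa(\ell)$ be the least size of a set of classes that meets every path of length at most $\ell$ from some $H_j$ to $Z$. Suppose that $\kappa(n)=\kappa(n^4)$.

Then there are at most $q$ terms $W_u$, each within $n$ steps of some $H_j$, with the following property. Let $E$ be a term over $X$ of size at most $n^2$, all of whose paths to $Z$ of length at most $n^4$ meet $\{H_1(c),\dots,H_q(c)\}$. Then
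\[E(c)=E'[\bar w/\bar W](c)\]
for some term $E'$ of size at most $n^2+m$, over $X\setminus Z$ and new variables $w_u$.
\end{lemma}
\begin{proof}
All terms whose classes we compare are within $2n^4$ steps of $E$ or of some $H_j$, so they have size at most $n^6$. By freeness, two such terms with the same class are either both non-variables or the same variable. In particular, a short path from one of them to $Z$ lifts to a path from the other to $Z$, through the same classes.

\emph{The cut.} Choose a set $U$ witnessing $\kappa(n^4)\le q$. Among these sets, maximise the sum, over the paths in the definition of $\kappa(n^4)$, of the last position at which the path meets $U$. By lifting, every path from $E$ to $Z$ of length at most $n^4$ meets $U$.

Put $U^+=U\cup c(X\setminus Z)$. Since $|U|=\kappa(n)$, each $u\in U$ lies on a path of length at most $n$ from some $H_j$ to $Z$ that avoids $U\setminus\{u\}$. Let $W_u$ be the last term of class $u$ on it. By freeness, the remainder of that path is an escape from $U^+$.

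\emph{The truncation.} Annotate with $\Lambda_B=\D_{r(\wt(B))}(U^+)$, and annotate $E$ under $c$. In $E$ and in the rules, replace every known node of class $u\in U$ by $w_u$. Do the same for variables of $E$ with class in $U$. Give all annotated nonterminals the $w_u$ as additional arguments, passed on unchanged, and then delete dead positions. Let $E'$ be the resulting term. By (A1), we only replaced subterms of class $u$ by $w_u$. Hence $E(c)=E'[\bar w/\bar W](c)$.

\emph{No variable of $Z$ remains.} Otherwise Fact~\ref{fact-short} gives a path of length at most $n^3$ from $E$ to $Z$ that survives the truncation. It meets $U$. Its first term $T$ in $U$, of class $u$ say, is neither a variable nor known. By (A2), at some point the path has a term $C(\bar x)\gamma$ with an argument whose class is outside $\Lambda_C$ and which feeds an argument of $T$.

Apply Lemma~\ref{lem-local} from that point, with $U^+$, the length bound $n^3$, and the escape of $W_u$. Freeness shows that the path avoids $U^+$ before $T$, that the escape is nonempty, and that (a) holds. If (b) failed, there would be a class path of length at most $n^3+b+n\le n^4$ from $E(c)$ to $c(Z)$ avoiding $U^+$. Its lift from $E$ reaches a variable by freeness, and that variable is in $Z$ because the path avoids $c(X\setminus Z)$. This is impossible, as the path avoids $U$. So Lemma~\ref{lem-local} applies, and puts the class of the argument in $\Lambda_C$, a contradiction.

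\emph{Arities decrease.} Consider an annotated nonterminal $(B,\alpha)$ that is the root of a term reachable from $E'$. Let $U_B$ be the set of $u$ for which it retains the argument $w_u$, and let $D$ be the set of its original positions that were deleted. If $U_B=\emptyset$, it behaves exactly like $B$, and we replace it by $B$. Otherwise we claim that $|D|>|U_B|$.

Take a shortest path from $E'$ to this root, and let $B(\bar x)\gamma$ be the corresponding descendant of $E$. For $i\notin D$, every path from $x_i\gamma$ to $Z$ meets $U$, since otherwise a variable of $Z$ would remain in $E'$. For each $u\in U_B$, there is a non-variable term $G_u$ within $b^2$ steps of $B(\bar x)$ such that $G_u\gamma$ has class $u$. Put
\[U'=(U\setminus U_B)\cup\{(x_i\gamma)(c)\mid i\in D\}.\]
Consider a path of length at most $n^4$ from some $H_j$ to $Z$ whose last class in $U$ is $u\in U_B$. Lift its remainder from $G_u\gamma$. After at least one step, the lift passes through some $x_i\gamma$. It avoids $U$ from there on, so $i\in D$. The original path therefore meets $U'$ strictly after its last meeting with $U$.

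Such a path exists, by the construction of $W_u$. Every other path meets $U'$ where it last meets $U$. The choice of $U$ now forces $|U'|>|U|$, which proves the claim.

\emph{Tameness.} Each remaining $(B,\alpha)$ has arity $\ar(B)-|D|+|U_B|<\ar(B)$. The nonterminals counted in its weight are plain or annotated copies of those counted in $\wt(B)$, and these have weight at most $\wt(B)$. Hence its weight is at most $f_{\ar(B)-1}$. The grammar used by $E'$ is thus tame, and we can take $E'$ to be a term of $\G^*$.
\end{proof}

\section{Base Pairs}\label{sec-base}

We use the following constants, all elementary in $|\G|$:
\[a_i=b^{10^i},\quad K=(2m+1)(m+3),\quad \beta=a_{(m+1)K},\quad M=\beta^8,\quad\Gamma=\beta^{10}.\]
We call $a_0,\dots,a_{(m+1)K}$ the \emph{scales}.

Fix a substitution $\sigma$, and write $T\equiv T'$ for $T\sigma\sim T'\sigma$. Fix a subterm-closed set $O$ of terms of size at most $o$, and let $O_g$ be the set of terms within $g$ steps of $O$. Fix also a vector $s=(s_0,\dots,s_m)$ with $s_m\ge\Gamma$, and let $s_*$ be its largest entry. For $0\le k\le m$ put $g_k=(m-k+2)\beta$. The \emph{entries} of an instance $H\rho$ are the terms $x\rho$ for $x\in\var(H)$, and likewise for pairs.
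\begin{itemize}
\item An \emph{anchor of type $k$} is a term $H\rho$, where $H$ is over $X_k$, $\size(H)\le s_k$, and the entries are in $O_{g_k}$.
\item A \emph{base pair} is a pair in $\equiv$ each of whose terms is within $\beta$ steps of an anchor.
\item A \emph{test of type $k$} is a pair $Q\rho$ in $\equiv$, where $Q$ is a pair over $X_k$, $\size(Q)\le\Gamma s_k$, and the entries are in $O_{g_k+\beta}$.
\end{itemize}
Every term of $O_{(m+3)\beta}$ is an anchor of type $m$ with entries in $O$: express it over the arguments of the last member of $O$ on the path leading to it. It follows that subterms of anchors are anchors.

Call an equivalence ${\approx}\subseteq{\equiv}$ \emph{admissible} if each of $\approx^0,\dots,\approx^{M+1}$ is $\Gamma^2(o+s_*)$-closed. This covers all the instances of (C1) and (C2) used with $\approx^j$ below.

\begin{lemma}\label{lem-step}
If $\approx$ is admissible and $\approx^M$ contains all base pairs and all tests, then $\approx^{M+1}$ contains all base pairs.
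\end{lemma}

The rest of this section proves the lemma by contradiction.

\subsection{An Optimal Play}
Let $P_0$ be a base pair outside $\approx^{M+1}$. For $j\ge1$, a pair in ${\approx^j}\setminus{\approx^{j+1}}$ has a transition with no response in $\approx^j$, but with a response in $\approx^{j-1}$. So there is a play $P_0,P_1,\dots,P_M$ with
\begin{equation}\label{eq-play}
P_t\in{\approx^{M-t}}\setminus{\approx^{M-t+1}}.
\end{equation}
No $P_t$ with $t\ge1$ is a base pair. Before time $M$, neither side is a variable.

We keep each side in the form $F\rho$, where $H\rho$ is an anchor and $F$ is a non-variable term within $\beta+M$ steps of $H$. When $F$ becomes a variable, we say that the side \emph{crosses}. It is then an entry, and we present it afresh as an anchor of type $m$ with entries in $O$. Thus every crossing after the first lands in $O$.

A time is \emph{quiet} for a side if its next $\beta$ steps are an instance of a path from some $A(\bar x)$ through non-variable terms. If the time is not quiet, the side reaches one of its arguments within $\beta$ steps.

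\subsection{Quiet Times}

\begin{lemma}\label{lem-quiet}
If $t<M-\beta$ is quiet for one side, then the other side crosses during $(t,t+\beta]$.
\end{lemma}
\begin{proof}
Suppose not. By symmetry, $P_{t+i}=(E_i\gamma,F_i\rho)$ for $i\le\beta$, where $A(\bar x)=E_0\to E_1\to\cdots$ and $F_0\to F_1\to\cdots$ are paths of non-variable terms. Let $k$ be the type of the anchor on the right, and name its variables $y_1,\dots,y_k$. Put $L=M-t$, and let $c(x)$ be the class of $x\gamma\sigma$. The presentation of the left side shows that
\begin{equation}\label{eq-test}
\text{if $\size(G,G')\le\beta$ and $G(c)=G'(c)$, then $(G\gamma,G'\gamma)$ is a test.}
\end{equation}

\emph{Making $c$ free.} Start with $p=0$, with $\theta$ the identity, and with $X=\var(E_0)$. While $c$ is not $a_{p+K-1}$-free on $X$, take a violating equation $c(x)=H(c)$, compose $\theta$ with $[x/\mu x.H]$, remove $x$ from $X$, and increase $p$ by $K$. This happens at most $m$ times, and maintains $\size(E_0\theta)\le a_p$. The terms $G_i=E_i\theta$ form a path, with $G_i(c)=E_i(c)$.

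\emph{Equations between the sides.} For $\ell\le\beta$, define
\begin{align*}
I_\ell&=\{x\in X\mid x\gamma\approx^{L-\ell}F'\rho\text{ for some $F'$ within $\ell$ steps of $F_0$}\},\\
J_\ell&=\{y_j\mid y_j\rho\approx^{L-\ell}H\gamma\text{ for some non-variable $H$ within $\ell$ steps of $G_0$}\}.
\end{align*}
These sets increase with $\ell$, at most $2m$ times in all. So they have constant values $I,J$ on $m+3$ consecutive scales among $a_p,\dots,a_{p+K-1}$. Choose witnesses $F'_x$ $(x\in I)$ and $H_y$ $(y\in J)$ at the first of these scales, and put $Z=X\setminus I$. The function $\kappa$ of Lemma~\ref{lem-split} for the terms $H_y$ is monotone and at most $m$. It therefore agrees at two consecutive scales $n,n^{10}$ among the other $m+2$. Thus Lemma~\ref{lem-split} applies, and supplies at most $|J|$ terms $W_u$.

Let $E=G_{2n+1}$ and $F=F_{2n+1}$. Then $\size(E)\le n^2$, and $E\gamma\approx^{L-2n-1}F\rho$ by~\eqref{eq-play} and~\eqref{eq-test}. Take a path of length at most $n^4$ from $E$ to some $z\in Z$, and match it from $F\rho$, losing one level at each step. The matching path must reach a variable $y$ of $F$ strictly before the end, since otherwise $z\in I_{n^{10}}=I$. At that moment the left term is not a variable, so $y\in J_{n^{10}}=J$, and the left term has class $H_y(c)$. Hence Lemma~\ref{lem-split} gives a term $E'$ for $E$. It also gives a term $H'_y$ for each $H_y$. All these terms are over $I$ and $\bar w$.

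\emph{A test with $k$ variables.} Put $j=L-2n$. Each $W_u$ is within $n$ steps of some $H_y$, and $H_y\gamma\approx^{L-n}y\rho$. So $W_u\gamma\approx^jY_u$ for a term $Y_u$ within $n$ steps of $y\rho$. Define $\eta$ by $x\eta=x\gamma$, $y\eta=y\rho$ and $w_u\eta=Y_u$. By~\eqref{eq-test} and (C1),
\[E_{2n+1}\gamma\approx^jE'\eta,\qquad x\eta\approx^jF'_x\eta\quad(x\in I),\qquad y\eta\approx^jH'_y\eta\quad(y\in J).\]
By freeness, no $H'_y$ is a variable of $I$. So this system can be solved, say by $\xi$.

The pair $(E'\xi,F\xi)$ uses only the $w_u$ and the variables $y\notin J$, hence at most $k$ variables. Their images under $\eta$ lie in $O_{g_k+\beta}$. Its size is at most $\beta+(m+1)(s_k+(2\beta+M)h)\le\Gamma s_k$. Its instance under $\eta$ is componentwise $\approx^j$-equivalent to $P_{t+2n+1}$, so it is in $\equiv$ and is a test. Hence $P_{t+2n+1}\in{\approx^{L-2n}}$, contradicting~\eqref{eq-play}.
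\end{proof}

\subsection{Balancing}
We finish the proof of Lemma~\ref{lem-step}, considering only times $1\le t<M-\beta$.

If a side is an anchor at time $t$, then $t$ is not quiet for it. Otherwise the other side would cross within $\beta$ steps, by Lemma~\ref{lem-quiet}, and we would have a base pair. So the side reaches an argument, again an anchor, within $\beta$ steps. It thus stays within $\beta$ steps of an anchor, and the other side is never an anchor from time $t$ on. Consequently one side, say the left, is never an anchor at the times considered.

The left side at time $t$ is then $G\gamma$, where the entries are fixed anchors and $G$ is a finite non-variable term of height at most $1+(\beta+t)h$. A time that is not quiet is followed within $\beta$ steps by one at which $G$ has smaller height. So there is a quiet time in $[t,\,t+\beta(1+(\beta+t)h)]$. This gives three quiet times $t_1<t_2<t_3\le\beta^7$ for the left, more than $\beta$ apart.

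By Lemma~\ref{lem-quiet}, the right side crosses twice before $t_3$, and so lands in $O$. Being an anchor, it then keeps reaching an argument within $\beta$ steps. It therefore stays in $O_\beta$.

Write the left side at time $t_3$ as $A(\bar x)\gamma$, and put $j=M-t_3-b^2$. Each $x_i$ is reachable from $A(\bar x)$ within $b^2$ steps. Matching these paths gives terms $x_i\gamma'\in O_{2\beta}$ with $x_i\gamma\approx^jx_i\gamma'$. As $t_3$ is quiet, $P_{t_3+b^2+1}=(E\gamma,T)$, where $E$ is $b^2+1$ steps from $A(\bar x)$ and $T\in O_\beta$. Now $E\gamma\approx^jE\gamma'$, and $E\gamma'$ is an anchor of type $m$. So $(E\gamma',T)$ is a base pair, and $E\gamma\approx^jT$. This contradicts~\eqref{eq-play}, and proves Lemma~\ref{lem-step}.\qed

\section{Complexity Upper Bounds}\label{sec-upper}

\subsection{Small Equations}
A \emph{solution} of a pair $P=(E,F)$ is a substitution $\sigma$ with $E\sigma\sim F\sigma$. It \emph{satisfies an equation of size $r$} if $x\sigma\sim H\sigma$ for some $x\in\var(P)$ and some $H$ over $\var(P)\setminus\{x\}$ of size at most $r$. For a non-bisimilar pair $P$, let $\res(P)$ be the least $r$ such that every solution satisfies an equation of size $r$. We will see that it is finite.

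Given a vector $s$, a \emph{$k$-object} is a pair over $X_k$ of size at most $2\Gamma s_k$. A non-bisimilar $k$-object $Q$ is \emph{resolved} if $k\ge1$ and $2\Gamma s_k+\res(Q)\le s_{k-1}$. In the setting of Section~\ref{sec-base}, an instance $Q\rho$ is \emph{relevant} if it is in $\equiv$ and its entries are in $O_{g_k+\beta}$.

\begin{fact}\label{fact-res}
If $\approx$ is admissible and $\approx^M$ contains all base pairs, then it contains all relevant instances of resolved objects.
\end{fact}
\begin{proof}
The solution $\rho\sigma$ of $Q$ gives an equation $x\rho\equiv H\rho$ with $\size(H)\le\res(Q)$. After renaming variables, $H\rho$ and both sides of $Q[x/H]\rho$ are anchors of type $k-1$. So $(x\rho,H\rho)$ and $Q[x/H]\rho$ are base pairs, and (C1) applies.
\end{proof}

\begin{lemma}\label{lem-res}
Let $\sigma$ be a solution of a pair $P$ of level $e<\omega$, and let $O$ be the set of subterms of $P$. Suppose that every object of level below $e$ with a non-bisimilar relevant instance is resolved. Then $\sigma$ satisfies an equation of size $\size(P)+2s_*$.
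\end{lemma}
\begin{proof}
If $e=0$, a solution exists only if $P$ consists of a variable $x$ and a term $H\ne x$. Then $\mu x.H$ provides the equation.

Let $e\ge1$, and suppose that there is no such equation. A term $T$ within $M$ steps of a side of a base pair has size at most $\size(P)+2s_*$. By (C2), it is $\equiv$-equivalent to a variable only if it is that variable. When neither side of a pair in $\equiv$ is a variable, its transitions can be matched within $\equiv$. Hence all base pairs are in $\equiv^M$.

We show that all base pairs are in $({\equiv}\cap{\sim_\ell})^M$ for $\ell\le e+1$. Since $P$ is a base pair, this is a contradiction. The case $\ell=0$ is done. Assume the statement for some $\ell\le e$, and put ${\approx}={\equiv}\cap{\sim_\ell}$, which is admissible.

By induction on $j\le M$, each relevant instance $Q\rho$ of a $k$-object of size at most $\Gamma s_k+2(M-j)h$ is in $\approx^j$. This is clear if $Q\rho$ is bisimilar. Otherwise, if $\el(Q)<e$, use Fact~\ref{fact-res}. In the remaining case $Q\rho\in{\equiv}\cap{\sim_e}\subseteq{\approx}$, and neither side of $Q$ is a variable. Its transitions are then matched within $\equiv$ by relevant instances of pairs at most $2h$ larger, to which the induction hypothesis applies.

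So all tests are in $\approx^M$. By Lemma~\ref{lem-step}, all base pairs are in ${\approx^{M+1}}\subseteq({\equiv}\cap{\sim_{\ell+1}})^M$.
\end{proof}

\subsection{One Variable}
Repeated use of Lemma~\ref{lem-res} would let each $1$-object enlarge the equations of the next. We show that this growth does not occur.

\begin{lemma}\label{lem-points}
Let $S\ge\Gamma$. Let $G_1,\dots,G_n$ be terms of size at most $S$ with $\var(G_j)=\{x\}$, and let $v_0,\dots,v_n$ be classes with $v_{j-1}=G_j(v_j)$. If $v_0$ has a ground representative of size at most $S$, then $v_n$ has one of size at most $S^4$.
\end{lemma}
\begin{proof}
Discard the $G_j$ equal to $x$. There is a class path through $v_0,\dots,v_n$ with at most $bS$ steps between consecutive ones. Put $q=b^4S$ and $\ell=(q+1)bS$. We claim that, if a position on this path has a ground representative of size at most $S^3$ and more than $\ell$ steps remain, then a later position has one too. The lemma follows, since $S^3+\ell h\le S^4$.

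Lift the next $\ell$ steps from the representative $A(\bar x)\gamma$. If an argument is reached, we are done. Otherwise there is a path $A(\bar x)\to^*E_1\to^*E_2$ of length at most $\ell$, with $E_1$ reached within $bS$ steps, such that $E_1\gamma\in v_j$ and $E_2\gamma\in v_{j+q}$ for some $j$. Thus $E_1\gamma\sim G[x/E_2]\gamma$, where $G$ is the composition of $G_{j+1},\dots,G_{j+q}$.

The term $G$ needs at least $q$ steps to reach $x$, whereas $E_1$ reaches each of its variables in fewer than $q$ steps. Matching these paths gives equations
\[x_i\gamma\sim G^{(i)}[x/E_2]\gamma\qquad(x_i\in\var(E_1)),\]
where $G^{(i)}$ is a non-variable term within $q$ steps of $G$. Since $\var(E_2)\subseteq\var(E_1)$, solving them turns $E_2$ into a ground representative of $v_{j+q}$. Its size is at most $(m+1)\size(E_2)+mq(S+h)\le b^9S^2\le S^3$.
\end{proof}

\begin{lemma}\label{lem-one}
Suppose that $s_1\ge\cdots\ge s_m\ge\Gamma$, and that all $k$-objects with $k\ge2$ and level below $e$ are resolved. Then $\res(P)\le(4\Gamma s_1)^4$ for every $1$-object $P$ of level below $e$.
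\end{lemma}
\begin{proof}
Put $S=4\Gamma s_1$, and let $v$ be the class of $x_1\sigma$ for a solution $\sigma$ of $P$. Apply Lemma~\ref{lem-res} with $s_0=0$. Either $v$ has a ground representative of size at most $S$, or some $1$-object $Q$ with $\el(Q)<\el(P)$ has a non-bisimilar relevant instance $Q\rho$. In the second case $Q\rho$ is not ground, because $\equiv$ and $\sim$ agree on ground terms. So $G=x_1\rho$ contains $x_1$. It has size at most $S$, and $G(v)$ solves $Q$. Repeat with $Q$ and $G(v)$. As levels decrease, we end in the first case, and Lemma~\ref{lem-points} applies to the resulting chain.
\end{proof}

\subsection{Fast-Growing Complexity}
Let $\ff_0(x)=x+1$ and $\ff_{k+1}(x)=\ff_k^{x+1}(x)$, where superscripts on functions denote iteration. Then $\ff_2(x)=2^{x+1}(x+1)-1$. For $m\ge3$, the class $\F_m$ consists of the problems decidable in time $\ff_m(p(n))$, where $p$ is computable in time bounded by a fixed iterate of $\ff_{m-1}$. Hardness refers to many-one reductions with the latter time bound. In particular, $\F_3=\textsf{TOWER}$. Computing $\ff_m(p(n))$ and then spending time elementary in this value stays within $\F_m$~\cite[Secs.~4 and~5]{Sch}.

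\begin{lemma}\label{lem-vector}
There is a vector $s$ with $s_m=\Gamma$ for which every non-bisimilar $k$-object with $k\ge1$ is resolved. Its entries are elementary in $|\G|$ if $m=2$, and at most $\ff_m(p(|\G|))$ for an elementary $p$ if $m\ge3$.
\end{lemma}
\begin{proof}
For each \emph{stage} $e\in\mathbb N$, define $s^e$ by $s^e_m=\Gamma$ and
\begin{align*}
s^e_{k-1}&=2\Gamma s^e_k+\max\{\res(Q)\mid Q\text{ is a $k$-object for $s^e$},\ \el(Q)<e\}\quad(2\le k\le m),\\
s^e_0&=(4\Gamma s^e_1)^5,
\end{align*}
where $\max\emptyset=0$. The vector $s^0$ is elementary in $|\G|$, and $s^e$ is monotone in $e$.

Suppose that $s^e$ is finite. By its definition and Lemma~\ref{lem-one}, it resolves all $k$-objects with $k\ge1$ and level below $e$. A non-bisimilar $0$-object has no relevant instance. So Lemma~\ref{lem-res} gives $\res(P)\le\size(P)+2s_0^e$ whenever $\el(P)\le e$. Hence $s^{e+1}_{k-1}\le4\Gamma s_k^{e+1}+2s_0^e$ for $k\ge2$. Thus $s^{e+1}$ is finite, and
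\[s_1^{e+1}\le\pi(s_1^e),\qquad\text{where }\pi(x)=x^{2m+15}.\]

Let the \emph{type} of stage $e$ be the largest $k\ge2$ such that some $k$-object for $s^e$ has level exactly $e$, or $1$ if there is none. A stage of type $k$ leaves $s_k,\dots,s_m$ unchanged. When $s_1\le x$, the number of $k$-objects with $k\ge2$ is at most $\nu(x)$ for a monotone elementary function $\nu$, since $x\ge\Gamma\ge|\G^*|$.

Consider an interval of stages of type at most $k$ that starts with $s_1\le x$. The set of $k$-objects is constant throughout it. So for $k\ge2$ it contains at most $\nu(x)$ stages of type $k$. By induction on $k$, the value of $s_1$ never exceeds $\varphi_k(x)$, where
\[\varphi_1(x)=x,\qquad\varphi_k(x)=(\varphi_{k-1}\circ\pi)^{\nu(x)+1}(x).\]
The function $\varphi_2$ is elementary, because $\pi$ is a polynomial. For $k\ge3$, we obtain inductively that $\varphi_{k-1}\circ\pi$ is bounded by a fixed iterate of $\ff_{k-1}$. Since $\ff_{k-1}^{\,i}(x)\le\ff_k(i+x)$, it follows that $\varphi_k(x)\le\ff_k(p_k(x))$ for an elementary $p_k$.

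All stages have type at most $m$, so the vectors stabilise, with $s_1\le\varphi_m(s_1^0)$. Their limit is the required vector.
\end{proof}

\subsection{The Algorithm}

\begin{theorem}\label{th-upper}
The bisimulation problem for first-order grammars of arity $m$ is in $\F_m$ for every $m\ge3$, and is elementary for $m\le2$.
\end{theorem}
\begin{proof}
Let $P$ be the ground input pair, and let $s$ be given by Lemma~\ref{lem-vector}. In Section~\ref{sec-base}, take $\sigma$ to be the identity, so that $\equiv$ is $\sim$. Let $O$ consist of all terms over $X_m$ of size at most $o=\size(P)+\Gamma s_*$. All relations in this proof are on terms over $X_m$.

The algorithm does not know $s$, but it computes the bound of Lemma~\ref{lem-vector}. From that bound it obtains two further numbers by elementary functions. The first, $S_1$, bounds the size of all pairs within $M+1$ steps of base pairs. The second, $S_2\ge S_1$, is large enough that $M+1$ applications of Lemma~\ref{lem-closed} lead from $S_2$ to at least $\Gamma^2(o+s_*)$.

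For a set $R$ of pairs of size at most $S_1$, let $\Cl(R)$ be the least equivalence containing $R$ and satisfying the instances of (C1)--(C3) of size $S_2$. It is the identity on terms larger than $S_2+S_2^2$, so it can be computed by saturation. The algorithm computes the greatest such $R$ with
\[R\subseteq\Exp(\Cl(R)),\]
and accepts if $P\in R$. This takes time elementary in $S_2$.

\emph{Soundness.} If $R\subseteq{\sim_\ell}$, then $\Cl(R)\subseteq{\sim_\ell}$, and so $R\subseteq{\sim_{\ell+1}}$. Hence $R\subseteq{\sim}$.

\emph{Completeness.} Let $R_0$ consist of all bisimilar pairs of size at most $S_1$. Put ${\approx_i}=\Cl(R_i)$ and $R_{i+1}=R_0\cap\Exp(\approx_i)$. The sets $R_i$ decrease, their limit is contained in $R$, and each $\approx_i$ is admissible. We show by induction that all base pairs lie in $R_i$ and in $\approx_i^M$. For $i=0$ this follows from the choice of $S_1$.

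Assume it for $i$, and consider a test $Q\rho$. If $Q$ is not bisimilar, then it is not ground and is resolved, so Fact~\ref{fact-res} applies. If $Q$ is bisimilar, then it is itself a base pair, and (C3) applies. In both cases $Q\rho\in{\approx_i^M}$. By Lemma~\ref{lem-step}, all base pairs are in $\approx_i^{M+1}$. Every pair in $\approx_i^1$ of size at most $S_1$ belongs to $R_{i+1}$. So all base pairs lie in $R_{i+1}$ and in $\approx_{i+1}^M$.

If $P$ is bisimilar, it is a base pair, and is therefore accepted.
\end{proof}

\section{Complexity Lower Bounds}\label{sec-lower}

Jan\v{c}ar~\cite{Jhard} represents a counter as the difference of two growing arguments. We use two growing arguments to represent a queue. This yields an exponential with three arguments, and each further argument adds one level of the hierarchy.

\subsection{Register Games}
A \emph{register game} is a finite program over $m$ registers. Each register holds a word followed by $\bot$. The instructions are
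\begin{itemize}
\item assignments $x_i:=wx_j$ and $x_i:=w\bot$, for a fixed word $w$;
\item binary choices of the next instruction, by Spoiler or by Duplicator;
\item \textbf{assert} $x_i\ne x_j$, at which Duplicator wins if the registers are equal;
\item \textbf{win}, at which Spoiler wins.
\end{itemize}
The registers start at $\bot$, and Duplicator wins infinite plays.

\begin{lemma}\label{lem-game}
For $m\ge2$, deciding whether Duplicator wins a game with $m$ registers reduces in polynomial time to bisimilarity in arity $m$.
\end{lemma}
\begin{proof}
Make each letter $a$ a unary nonterminal with the rule $a(x_1)\step ax_1$, and make $\bot$ a constant without rules. Register contents are then bisimilar only when equal. For each instruction $q$, take two $m$-ary nonterminals $L_q,R_q$. An assignment gives both a rule to the next instruction, with updated arguments. A choice by Spoiler gives both two rules, with distinct actions. At \textbf{win}, only $L_q$ has a rule.

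The other instructions use a standard disjunction gadget (see~\cite{JSr,BGKM} for this technique). Let $D(x_1,x_2)\step ix_i$ for $i=1,2$. Given pairs $(E_1,F_1)$ and $(E_2,F_2)$, use one action for the four rules
\[L_q(\bar x)\to D(E_1,E_2),\ D(F_1,F_2),\qquad R_q(\bar x)\to D(E_1,F_2),\ D(F_1,E_2).\]
Under any substitution, the two sides are in $\sim_{k+2}$ exactly when one of the given pairs is in $\sim_k$. For a choice by Duplicator, these are the pairs for the two next instructions. For an assertion, they are $(x_i,x_j)$ and the pair for the next instruction.

By induction on $k$, positions won by Duplicator give pairs in $\sim_k$. A winning strategy of Spoiler is a finite tree, and induction on its height shows that the pair is not bisimilar.
\end{proof}

We write \textbf{loop} for a loop that Spoiler may leave before any iteration.

\paragraph{Queues}
A deterministic queue automaton has a total transition function: it removes the front letter, appends a word, and changes state. We only use automata whose queue never empties. Register $x$ records all letters appended, including the initial contents, and register $y$ records all letters removed. In one \emph{queue step}, Duplicator announces the front letter $a$, we set $y:=ay$, and the automaton's output is pushed on $x$. If she ever lies, then $x$ and $y$ differ at some position counted from $\bot$, and no further pushes make them equal.

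Let \textsc{Pop} be the sequence: \textbf{assert} $x\ne y$; Duplicator picks $a$; $y:=ay$. With a third register $z$ and a tally letter $\mathsf u$, define
\[\textsc{Measure}:\quad z:=\bot;\ \textsc{Pop};\ \textsc{Pop};\ \textsc{Pop};\ \textbf{loop}\ \{\textsc{Pop};\ z:=\mathsf uz\};\ x:=z.\]
We identify $\mathsf u^k\bot$ with the number $k$. Suppose there has been no lie and the queue has length $\ell$. Then Duplicator can ensure that any output is at most $\ell-3$, and for $\ell\ge3$ Spoiler can obtain $\ell-3$. After a lie, Spoiler can obtain any output.

\subsection{Inverting Fast-Growing Functions}
An \emph{$f$-shrinker} is a procedure without \textbf{win}, with numerical input and output in $x$, such that:
\begin{enumerate}
\item[(S1)] for every $k$, on all sufficiently large inputs Spoiler can force termination with output at least $k$;
\item[(S2)] on input $N$, Duplicator can ensure that any output $k$ satisfies $f(k)\le N$.
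\end{enumerate}
For monotone $f$, an $f$-shrinker followed by a $g$-shrinker is an $(f\circ g)$-shrinker.

\begin{lemma}\label{lem-shrink}
For every $j\ge2$ there is an $\ff_j$-shrinker with $j+1$ registers.
\end{lemma}
\begin{proof}
For $j=2$, use a queue automaton that counts in binary. Its queue holds the bits, least significant first, followed by $\#$. Each pass through the queue increments the counter, and an overflow resets it to zero with one more bit. Starting from $\#$, the length tends to infinity. Reaching length $k+3$ takes at least $2^{k+1}(k+2)>\ff_2(k)$ steps. The shrinker is:
\begin{enumerate}
\item $y:=\bot$; $z:=\bot$; \textbf{loop} \{\textbf{assert} $y\ne x$; $y:=\mathsf uy$; Duplicator picks $a$; $z:=az$\};
\item $x:=\#\bot$; $y:=\bot$; \textbf{loop} \{\textbf{assert} $y\ne z$; one queue step\};
\item \textsc{Measure}.
\end{enumerate}
On input $N$, Spoiler can run each of the first two loops $N$ times, because the compared words have different lengths. Then either Duplicator has lied or the queue is long. This proves (S1).

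For (S2), Duplicator writes on $z$ the letters that the automaton is going to remove, and never lies. At most $N$ letters are written, and the second assertion fails once that many queue steps have been made. An output $k$ requires length at least $k+3$, so $\ff_2(k)\le N$.

Given an $\ff_j$-shrinker $\mathcal S$ and a new register $v$, take
\[v:=\bot;\ \mathcal S;\ \textbf{loop}\ \{\mathcal S;\ \mathcal S;\ v:=\mathsf uv\};\ x:=v.\]
Property (S1) follows by composition. An output $k$ requires $2k+1$ completed calls. So Duplicator can ensure $N\ge\ff_j^{2k+1}(0)\ge\ff_j^{k+1}(k)=\ff_{j+1}(k)$.
\end{proof}

\begin{theorem}\label{th-lower}
For every $m\ge3$, the bisimulation problem for first-order grammars of arity $m$ is $\F_m$-hard, and hence $\F_m$-complete.
\end{theorem}
\begin{proof}
Take a problem in $\F_m$ and an input. Simulate a Turing machine for it by rotating the tape through a queue. Within the time allowed for reductions, this gives a number $n$ and a queue automaton whose run keeps the queue shorter than $\ff_m(n)$, and visits an accepting state exactly when the input is accepted.

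Consider the following game with $m$ registers. Spoiler requests queue steps for as long as he likes, and wins if an accepting state is reached. If he stops, the game runs \textsc{Measure}, then $2n+1$ copies of the $\ff_{m-1}$-shrinker, and then \textbf{win}.

If the input is accepted, Spoiler continues until acceptance or until the first lie. After a lie, he obtains a number large enough to pass all the shrinkers, by (S1). If the input is rejected, Duplicator never lies. Any measured number is then below $\ff_m(n)\le\ff_{m-1}^{2n+1}(0)$, and (S2) lets her prevent the last shrinker from terminating.

So Spoiler wins exactly when the input is accepted. Since $\F_m$ is closed under complement, Lemma~\ref{lem-game} gives hardness.
\end{proof}

\section{Pushdown Processes}\label{sec-pds}

A pushdown system has rules $pY\step aq\gamma$, where $p,q$ are control states, $Y$ is a stack symbol, $\gamma$ is a stack word, and $a$ is an action or the silent label $\varepsilon$. It is \emph{restricted} if no $\varepsilon$-rule shares its left-hand side with another rule. Weak bisimilarity allows silent steps before and after a matching move.

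We use two translations from~\cite[Sec.~6]{JS}. The first reduces weak bisimilarity in a restricted system with $m$ states to bisimilarity in a grammar of arity $m$. The second turns a grammar of arity $m$ into a restricted system with $m$ states, in which each nullary nonterminal $A$ is weakly bisimilar to the configuration $q_1A$. Both are computable in elementary time.

\begin{corollary}\label{cor-pds}
Weak bisimilarity of restricted pushdown systems with $m$ control states is $\F_m$-complete for every $m\ge3$, and is elementary for $m\le2$.
\end{corollary}
\begin{proof}
Combine the first translation with Theorem~\ref{th-upper}. For hardness, add two nullary nonterminals that step to the two initial terms in Theorem~\ref{th-lower}, and use the second translation.
\end{proof}

\section{Concluding Remarks}

From arity three on, each additional argument, or control state, costs exactly one level of the fast-growing hierarchy. The lengths of paths to arguments, which determine the constant $n$ of~\cite{JS}, affect only the elementary function inside the bound. We have not optimised that function, and our proof does not determine the exact complexity for $m\le2$. For $m=1$, the known bounds are \textsf{EXPTIME}-hardness~\cite{Kie} and membership in \textsf{2EXPTIME}~\cite{BCS}.

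\begin{thebibliography}{99}
\bibitem{BGKM} M.~Benedikt, S.~G\"oller, S.~Kiefer and A.~S. Murawski. Bisimilarity of pushdown automata is nonelementary. In \emph{LICS 2013}, 488--498.
\bibitem{BCS} O.~Burkart, D.~Caucal and B.~Steffen. An elementary bisimulation decision procedure for arbitrary context-free processes. In \emph{MFCS 1995}.
\bibitem{Cau} D.~Caucal. Graphes canoniques de graphes alg\'ebriques. \emph{RAIRO Inform. Th\'eor. Appl.} 24, 1990.
\bibitem{Jhard} P.~Jan\v{c}ar. Bisimulation equivalence of first-order grammars is Ackermann-hard. arXiv:1312.3910, 2013.
\bibitem{J14} P.~Jan\v{c}ar. Bisimulation equivalence of first-order grammars. In \emph{ICALP 2014}. arXiv:1405.7923.
\bibitem{J18} P.~Jan\v{c}ar. Equivalence of pushdown automata via first-order grammars. arXiv:1812.03518, 2018.
\bibitem{JS} P.~Jan\v{c}ar and S.~Schmitz. Bisimulation equivalence of first-order grammars is ACKERMANN-complete. In \emph{LICS 2019}. arXiv:1901.07170.
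\bibitem{JSr} P.~Jan\v{c}ar and J.~Srba. Undecidability of bisimilarity by Defender's forcing. \emph{J. ACM} 55(1), 2008.
\bibitem{Kie} S.~Kiefer. BPA bisimilarity is EXPTIME-hard. \emph{Inform. Process. Lett.} 113, 2013. arXiv:1205.7041.
\bibitem{Rac} C.~Rackoff. The covering and boundedness problems for vector addition systems. \emph{Theoret. Comput. Sci.} 6, 1978.
\bibitem{Sch} S.~Schmitz. Complexity hierarchies beyond Elementary. \emph{ACM Trans. Comput. Theory} 8(1), 2016. arXiv:1312.5686.
\bibitem{Sen} G.~S\'enizergues. The bisimulation problem for equational graphs of finite out-degree. \emph{SIAM J. Comput.} 34(5), 2005.
\bibitem{ZYLX} W.~Zhang, Q.~Yin, H.~Long and X.~Xu. Bisimulation equivalence of pushdown automata is Ackermann-complete. In \emph{ICALP 2020}, LIPIcs 168, 141:1--141:14.
\end{thebibliography}
\end{document}
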